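\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=magenta, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Iso}{\operatorname{Iso}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheoremstyle{upright}{\bigskipamount}{\bigskipamount}
  {\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{upright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
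\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Holomorphic tensors on Vaisman manifolds\\[2mm]
and the Liouville theorem}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip

\begin{center}
\begin{minipage}{0.75\linewidth}\small
{\bf Abstract}\\
A Vaisman manifold is a Hermitian manifold whose fundamental
form satisfies $d\omega=\theta\wedge\omega$ for a parallel
1-form $\theta$. The vector fields $\theta^\sharp$ and
$I\theta^\sharp$ are its {\bf Lee} and {\bf anti-Lee fields}.
Ornea and Verbitsky proved that, in the compact case, their
flows preserve all holomorphic tensors. That proof uses
algebraic cones, reflexive sheaves, algebraic groups and
embeddings into Hopf manifolds. We give an elementary proof.
The two flows form a holomorphic action of $\C$ by isometries.
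Pulling back a holomorphic tensor by this action and evaluating
at a point gives a bounded entire function, which is constant.
The same argument proves Marchidanu's theorem on holomorphic
tensors on products of Sasakian manifolds.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A Hermitian manifold $(M,I,g)$ is {\bf LCK (locally conformally
K\"ahler)} if, near each point, its metric can be rescaled to a
K\"ahler one. The logarithmic differentials of the scaling factors
glue to a closed 1-form $\theta$, and $M$ is {\bf Vaisman} when
this form is parallel (Definition~\ref{def_Vaisman}). The basic
examples are the diagonal Hopf manifolds and their submanifolds.
It has been known since Vaisman's work \cite{Va1,Va2} that on such
a manifold the Lee field $\theta^\sharp$ and the anti-Lee field
$I\theta^\sharp$ preserve both $I$ and $g$.

Suppose that $M$ is a compact Vaisman manifold, and write $G$ for
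the smallest closed group of isometries which contains the flows
of these two fields. L.~Ornea and M.~Verbitsky proved that $G$
fixes every holomorphic tensor on $M$ (\cite[Theorem 5.1]{OV1}).
The purpose of this note is to deduce their theorem, in full
generality, from the Liouville theorem on bounded entire functions
(Theorem~\ref{thm_main}).

The cases of differential forms and of vector fields go back to
K.~Tsukada (\cite[Theorems 3.3 and 4.2]{Ts}). The proof for
arbitrary tensors, given in \cite{OV1} and in
\cite[Chapter 33]{OV2}, has two parts. First, a $\Z$-cover of $M$
is completed to an algebraic cone, and the tensor is extended over
the apex as a section of a reflexive sheaf. Its jets at the apex
show that it is fixed by the Zariski closure of the deck group.
Second, the Lee field is shown to be tangent to this Zariski
closure, by means of an embedding into a Hopf manifold, Chevalley's
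theorem, and a Vaisman metric built from a pseudoconvex shell.
V.~Marchidanu \cite{Ma2} has recently adapted this method to
products of Sasakian manifolds.

The proof below takes place on $M$ itself and uses none of these
tools. The Lee and anti-Lee flows are the real and imaginary
directions of one holomorphic flow $\rho_w$, $w\in\C$. Given a
holomorphic tensor $\Phi$ and a point $x\in M$, the vector-valued
function
\[
w\longmapsto(\rho_w^*\Phi)(x)
\]
is entire. It is bounded by $\max_M|\Phi|$, because every $\rho_w$
is an isometry. Hence it is constant
(Proposition~\ref{prop_Liouville}). The only fact from Vaisman
geometry needed here is that the two fields are holomorphic and
Killing. This is a short local computation, which we include
(Proposition~\ref{prop_Vaisman}).

The earlier work closest to this approach is due to N.~Klemyatin
\cite{Kl}. He showed that a connected complex Lie group acting on
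a compact Hermitian manifold by holomorphic isometries acts
trivially on the Dolbeault cohomology, and he applied this to the
flow $\rho_w$ on a Vaisman manifold. His proof uses Cartan's formula
and the Bott--Chern Laplacian, and concerns differential forms only.
The principle which we use instead is classical: a bounded
holomorphic representation of a connected complex Lie group is
trivial. It is familiar from the proof that compact connected
complex Lie groups are commutative (\cite[\S 1]{Mu}, also recalled
in \cite{Kl}). Our contribution is the observation that this
principle suffices to prove the theorem of Ornea and Verbitsky.

In Section~\ref{sec_Sasaki} we obtain Marchidanu's theorem on
Sasakian manifolds in the same way. The intermediate result on
Zariski closures, \cite[Proposition 3.3]{OV1}, which is stated for
the wider class of LCK manifolds with potential, is neither used
nor reproved here.

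\section{Preliminaries}

Everything in this section is standard. We give the proofs so that
the whole argument can be checked from the definitions.

\subsection{Holomorphic vector fields and holomorphic tensors}

Let $(M,I)$ be a complex manifold, with local holomorphic
coordinates $z_1,\dots,z_n$. Lie derivatives and pullbacks are
extended $\C$-linearly to complex vector fields and tensors.

\begin{definition}
A {\bf holomorphic tensor} on $M$ is a holomorphic section of a
bundle $B=(\Omega^1M)^{\otimes k}\otimes(T^{1,0}M)^{\otimes l}$,
where $k,l\geq0$. A real vector field $X$ is {\bf holomorphic} if
$\Lie_XI=0$. Equivalently, $X=Z+\bar Z$, where locally
$Z=\sum_j a_j\frac{\partial}{\partial z_j}$ with holomorphic
coefficients $a_j$.
\end{definition}

\begin{lemma}\label{lem_CR}
Let $X$ be a holomorphic real vector field. Then $IX$ is
holomorphic, $[X,IX]=0$, and every holomorphic tensor $\Phi$
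satisfies
\begin{equation}\label{eq_CR}
\Lie_{IX}\Phi=\ii\Lie_X\Phi.
\end{equation}
\end{lemma}

\pf
Write $X=Z+\bar Z$ as above. Then $IX=\ii Z-\ii\bar Z$ has
$(1,0)$-part $\ii Z$, so it is holomorphic. The derivation
$\Lie_{\bar Z}$ annihilates holomorphic functions, and hence the
forms $dz_j$. It also annihilates the fields
$\frac{\partial}{\partial z_j}$, because the coefficients of
$\bar Z$ are antiholomorphic. By the Leibniz rule,
$\Lie_{\bar Z}\Phi=0$, and both sides of \eqref{eq_CR} are equal to
$\ii\Lie_Z\Phi$. Taking $\Phi=Z$ gives $[\bar Z,Z]=0$, and therefore
$[X,IX]=0$.
\epf

\subsection{Vaisman manifolds}

\begin{definition}\label{def_Vaisman}
Let $(M,I,g)$ be a Hermitian manifold, with fundamental form
$\omega=g(I\cdot,\cdot)$ and Levi-Civita connection $\nabla$.
It is {\bf LCK} if $d\omega=\theta\wedge\omega$ for a closed 1-form
$\theta$, {\bf the Lee form}, and {\bf Vaisman} if in addition
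$\nabla\theta=0$. {\bf The Lee field} $\theta^\sharp$ is defined by
$g(\theta^\sharp,\cdot)=\theta$, and {\bf the anti-Lee field} is
$I\theta^\sharp$.
\end{definition}

\begin{proposition}\label{prop_Vaisman}
(Vaisman, \cite{Va1,Va2}) On a Vaisman manifold, both
$\theta^\sharp$ and $I\theta^\sharp$ are holomorphic and Killing.
\end{proposition}

\pstep
The field $\xi:=\theta^\sharp$ is parallel, hence Killing. Locally,
write $\theta=d\phi$. Then $d(e^{-\phi}\omega)=0$, so the metric
$e^{-\phi}g$ is K\"ahler, and its Levi-Civita connection $D$
satisfies $DI=0$. The formula for a conformal change of metric
(\cite[Theorem 1.159]{Be}) reads
\[
D_UV=\nabla_UV-\tfrac12\bigl(\theta(U)V+\theta(V)U-g(U,V)\xi\bigr).
\]
For $V=\xi$ it gives $D_U\xi=-\frac12|\theta|^2U$. Since $D$ is
torsion-free and $DI=0$, we obtain
\[
(\Lie_\xi I)U=[\xi,IU]-I[\xi,U]=-D_{IU}\xi+I D_U\xi=0.
\]
Thus $\xi$ is holomorphic, and so is $I\xi$, by Lemma~\ref{lem_CR}.

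\step{2}
We have $i_{I\xi}\omega=-\theta$ and $\theta(I\xi)=g(\xi,I\xi)=0$.
By Cartan's formula,
\[
\Lie_{I\xi}\omega=-d\theta+i_{I\xi}(\theta\wedge\omega)
=\theta(I\xi)\,\omega+\theta\wedge\theta=0.
\]
The field $I\xi$ preserves $I$ and $\omega$, hence it preserves
$g=\omega(\cdot,I\cdot)$.
\epf

\section{Holomorphic Killing fields and the Liouville theorem}

The next statement is the core of the proof. It makes no use of
the LCK condition.

\begin{proposition}\label{prop_Liouville}
Let $(M,I,g)$ be a compact Hermitian manifold, and $X$ a holomorphic
real vector field such that $X$ and $IX$ are both Killing. Then the
flows of $X$ and $IX$ preserve every holomorphic tensor
$\Phi\in H^0(M,B)$.
\end{proposition}

\pf
The two flows are complete, since $M$ is compact. By
Lemma~\ref{lem_CR} they commute, and for each $w=s+\ii t\in\C$ the
map $\rho_w:=e^{sX}\circ e^{tIX}$ is a holomorphic isometry. Fix
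$x\in M$, and consider the following smooth function with values in
the finite-dimensional Hermitian space $B_x$:
\[
f:\ \C\longrightarrow B_x,\qquad f(w):=(\rho_w^*\Phi)(x).
\]
By \eqref{eq_CR}, it satisfies the Cauchy--Riemann equation:
\[
\frac{\partial f}{\partial t}=(\rho_w^*\Lie_{IX}\Phi)(x)
=\ii(\rho_w^*\Lie_X\Phi)(x)=\ii\frac{\partial f}{\partial s}.
\]
Since $\rho_w$ is an isometry,
\[
|f(w)|=|\Phi(\rho_w(x))|\leq\max_M|\Phi|.
\]
By the Liouville theorem, $f$ is constant. This means that
$(\rho_w^*\Phi)(x)=\Phi(x)$ for all $w$ and $x$.
\epf

\begin{remark}
It is not enough for $X$ alone to be Killing. The rotations
$z\mapsto e^{\ii t}z$ of $\C P^1$ are holomorphic isometries, but
they do not preserve the holomorphic field
$\frac{\partial}{\partial z}$.
\end{remark}

\section{Invariance of holomorphic tensors on Vaisman manifolds}

We can now prove \cite[Theorem 5.1]{OV1}. Recall that the isometry
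group $\Iso(M,g)$ of a compact Riemannian manifold is a Lie group
which acts smoothly on $M$ (\cite{MS}).

\begin{theorem}\label{thm_main}
Let $(M,I,g,\theta)$ be a compact Vaisman manifold, and
$G\subset\Iso(M,g)$ the smallest closed subgroup which contains the
flows of $\theta^\sharp$ and $I\theta^\sharp$. Then, for all
$k,l\geq0$, the group $G$ fixes every holomorphic section $\Phi$ of
$(\Omega^1M)^{\otimes k}\otimes(T^{1,0}M)^{\otimes l}$.
\end{theorem}

\pf
By Proposition~\ref{prop_Vaisman}, we can apply
Proposition~\ref{prop_Liouville} to $X=\theta^\sharp$. Therefore
both flows lie in the group of isometries which preserve $I$ and
$\Phi$. This group is closed in $\Iso(M,g)$, because the action of
$\Iso(M,g)$ on $M$ is smooth. Hence it contains $G$.
\epf

\begin{remark}
In Proposition~\ref{prop_Liouville}, compactness serves only to make
the flows complete and $|\Phi|$ bounded. Killing fields of a complete
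metric are complete. Hence on any complete Vaisman manifold the Lee
and anti-Lee flows preserve all bounded holomorphic tensors.
Boundedness cannot be dropped. The metric $|z|^{-2}\sum_j|dz_j|^2$ on
$\C^n\setminus0$ is complete and Vaisman, and its Lee flow consists
of dilations, which do not preserve the function $z_1$.
\end{remark}

\section{An application: products of Sasakian manifolds}
\label{sec_Sasaki}

\begin{definition}
A {\bf Sasakian manifold} is a Riemannian manifold $(S,g_S)$ together
with a complex structure $I$ on the cone $C(S)=S\times\R^{>0}$, such
that the metric $dr^2+r^2g_S$ is K\"ahler and the field
$E=r\frac{\partial}{\partial r}$ is holomorphic. {\bf The Reeb field}
is $R:=IE$.
\end{definition}

The Reeb field is orthogonal to $E$, hence tangent to the level sets
of $r$, and in particular to $S=\{r=1\}$. It is Killing, because it
is holomorphic and its contraction with the K\"ahler form is the
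closed form $-r\,dr$. When $S$ is compact, $E$ and $R$ generate a
holomorphic action of $\C$ on $C(S)$, in which $w\in\C$ multiplies
$r$ by $e^{\Re w}$.

We recall the complex structures of Calabi--Eckmann type studied in
\cite{Ma1}. Let $S_1,S_2$ be compact Sasakian manifolds, so that
$\C^2$ acts holomorphically on $C(S_1)\times C(S_2)$. Fix
$\alpha\in\C\setminus\R$, and put
$L_\alpha:=\{(w,\alpha w)\mid w\in\C\}\subset\C^2$. The map
$w\mapsto(\Re w,\Re(\alpha w))$ is an isomorphism from $\C$ to $\R^2$.
Therefore $L_\alpha$ acts freely and properly, and each of its orbits
meets $S_1\times S_2$ transversally, in a single point. The
identification
\[
S_1\times S_2=\bigl(C(S_1)\times C(S_2)\bigr)/L_\alpha
\]
defines a complex structure $I_\alpha$ on $S_1\times S_2$.

\begin{theorem}
(Marchidanu, \cite[Theorem 7.3]{Ma2}) Let $S_1,S_2$ be compact
Sasakian manifolds, with Reeb fields $R_1,R_2$. Then the flows of
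$R_1$ and $R_2$ preserve every holomorphic tensor on
$(S_1\times S_2,I_\alpha)$.
\end{theorem}

\pf
The one-dimensional complex Lie group $\C^2/L_\alpha$ acts
holomorphically on $(S_1\times S_2,I_\alpha)$. The subgroup
$(\ii\R)^2\subset\C^2$, which acts by the two Reeb flows, projects
isomorphically onto $\C^2/L_\alpha$. Hence $R_1$ and $R_2$ are
holomorphic, and the pairs $R_1,R_2$ and $R_1,I_\alpha R_1$ span the
same real space of vector fields. The fields in this space preserve
$I_\alpha$ and the product metric $g$, so they are Killing for the
Hermitian metric $g+g(I_\alpha\cdot,I_\alpha\cdot)$. It remains to
apply Proposition~\ref{prop_Liouville} to $X=R_1$.
\epf

\end{document}
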